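\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sat}{sat}

\title{Resultant ideals of overdetermined sparse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

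\begin{document}
\maketitle

\begin{abstract}
We study the resultant ideal of any number of generic Laurent polynomials with arbitrary supports, that is, the ideal of all conditions on the coefficients which are implied by a common root. We determine its least degree, and its Hilbert function in every degree, up to a rescaling of the degree which is polynomial in the number of coefficients and independent of the exponents. The answer is given by roots of mixed volumes of liftings of the supports. It rests on a structure theorem: all the equations of degree at most $D$ come from a single lifting, whose mixed volumes are bounded in terms of $D$. We draw three consequences: (1) for $r>n$ polynomials of degree $d$ in $n$ variables the least degree is $d^{n/(r-n)}$ up to a polynomial factor, and can be exponentially smaller than the degree of the maximal minors of any elimination matrix; (2) the same estimate holds for the best rational formula for the common root; (3) for polynomials with a fixed number of terms and a common support, the least degree is read off from the successive minima of a lattice.
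\end{abstract}

\section{Introduction}

To eliminate the variables from a polynomial system is to find the conditions on its coefficients that follow from the existence of a solution. In the language of Hurwitz and Jouanolou \cite{Hur,Jou}, these conditions are the \emph{inertia forms} of degree zero in the variables. They form a prime ideal $\fr$, the \emph{resultant ideal}. The first thing one wants to know about it is in which degrees it lives.

Consider $r$ generic polynomials of degree $d$ in $n$ variables. If $r=n+1$, then $\fr$ is generated by the resultant, which has degree $(n+1)d^n$. If $r>n+1$, there are two classical sources of elements of $\fr$: resultants of linear combinations of the polynomials, and maximal minors of Macaulay matrices. We refer to \cite{DTZ} for a survey and for recent constructions. Both sources only produce equations of degree at least $d^n$. For $n=1$, Conner, Micha\l ek, Schindler and Szendr\H{o}i proved that minors generate $\fr$ \cite{CMSS}.

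For sparse systems, the degree of the resultant is a sum of mixed volumes \cite{PS,GKZ}. For any number of equations, the codimension and the tropicalization of the variety of $\fr$ are known \cite{Stu,JY}. Jouanolou's Sylvester forms were extended to products of projective spaces in \cite{BCN} and to a class of toric varieties by Bus\'e and Checa \cite{BC}, who used them to build compact elimination matrices for overdetermined systems. As far as we know, there was no analogue of the mixed volume formula for the degrees of $\fr$ when this ideal is not principal. This paper provides one.

Let $\kk$ be an algebraically closed field of characteristic zero. Let $\cA_1,\dots,\cA_r\subset\ZZ^n$ be finite sets with at least two elements each, and let
\begin{equation}\label{eq:F}
F_i=\sum_{a\in\cA_i}f_{i,a}x^a,\qquad i=1,\dots,r,
\end{equation}
be the generic polynomials with these supports. The ring $A=\kk[f_{i,a}]$ has $N=\sum_i|\cA_i|$ variables and is graded by total degree. We assume that the resultant ideal $\fr\subset A$ is nonzero, which is automatic if $r>n$, and we set
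\[
\alpha=\min\{D:\fr_D\neq0\},\qquad h(D)=\frac{\dim_\kk (A/\fr)_D}{\dim_\kk A_D}.
\]

A \emph{lifting} $\cB$ consists of a nonempty set $J\subset\{1,\dots,r\}$, of finite sets $\cB_i\subset\ZZ^m$ for $i\in J$, and of a linear map $\ZZ^m\to\ZZ^n$ which sends each $\cB_i$ bijectively onto $\cA_i$. Let $\Lambda_\cB$ be the lattice generated by the sets $\cB_i-\cB_i$, let $n_\cB$ be its rank, and put
\[
c_\cB=|J|-n_\cB,\qquad V_\cB=\sum_{S\subset J,\ |S|=n_\cB}\MV(\cB_i: i\in S).
\]
The mixed volumes are those of the convex hulls, normalized with respect to $\Lambda_\cB$ as in Bernstein's theorem. We call $\cB$ \emph{admissible} if $c_\cB\geq1$ and $V_\cB\geq 1$. Taking minima over all admissible liftings, we define
\[
\rho=\min_\cB\, V_\cB^{1/c_\cB},\qquad \eta(t)=\min\Big\{1,\ \min_\cB\, V_\cB\, t^{-c_\cB}\Big\}\quad (t>0).
\]
Our first main result is the following; see Theorem \ref{thm:main}.

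\begin{theorem*}
For arbitrary supports,
\[
\rho/r\leq\alpha\leq N\rho,\qquad\text{and}\qquad \eta(8r^2D)\leq h(D)\leq\eta(D/N)\quad\text{for all }D\geq1.
\]
\end{theorem*}

The upper bounds come from a dimension count, of a kind that is familiar from \cite{HS,Cha}. The substance of the theorem lies in the lower bounds, which say that liftings are the only reason for equations of low degree to exist. They follow from our second main result; see Theorems \ref{thm:lifting} and \ref{thm:equations}.

\begin{theorem*}
For every $D\geq\alpha$ there is an admissible lifting $\cB$ whose resultant ideal coincides with $\fr$ in all degrees up to $D$, and which satisfies $V_\cB\leq(c_\cB D)^{c_\cB}$.
\end{theorem*}

The lifting is given by the stabilizer of the equations of degree at most $D$, in the spirit of the obstruction subgroups in Philippon's zero estimates \cite{Phi}. To bound its volume, we recover the common root from the gradient of an equation, as one does for the resultant, and we differentiate along the systems having that root. This produces equations of higher order, similar to Cayley's second-order conditions for Chow forms \cite[Chapter 4]{GKZ}. A Wronskian argument shows that order $c_\cB$ is enough.

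We give three applications. The first concerns \emph{elimination matrices}. For $r=n+c$ polynomials of degree $d$ we show that $d^{\lfloor n/c\rfloor}\leq\alpha\leq rNd^{n/c}$ (Theorem \ref{thm:dense}). For instance, solvable systems of $2n$ quadrics satisfy an equation of degree $O(n^3)$, while the ideal of maximal minors of any elimination matrix contains nothing below degree $2^n$. So in many variables these minors do not generate $\fr$. The second application is to \emph{formulas for the common root}, whose optimal degree is again $d^{n/c}$ up to a polynomial factor (Theorem \ref{thm:root}). The third is to \emph{polynomials with few terms}, for which we compute $\alpha$ up to a constant (Theorem \ref{thm:few}).

We stress two limitations. We obtain degrees and dimensions, but not a list of generators of $\fr$. Moreover, the equations of least degree are shown to exist, and we have no closed formula for them.

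Section \ref{sec:prelim} collects facts on resultant varieties and Hilbert functions. In Section \ref{sec:lifting} we construct the lifting attached to a degree $D$. In Section \ref{sec:degree} we bound its volume and deduce the main theorem. Sections \ref{sec:matrices}, \ref{sec:root} and \ref{sec:few} contain the applications.

\section{Preliminaries on resultant varieties}\label{sec:prelim}

\paragraph{The resultant ideal.}
Let $E_i=\kk^{\cA_i}$ and $E=\bigoplus_iE_i$, so that $A=\kk[E]$. The \emph{resultant variety} $Z\subset E$ is the closure of the set of systems with a root in $(\kk^*)^n$, and $\fr=I(Z)$. The torus $\mathbb{T}=(\kk^*)^N$ acts on $E$ coordinatewise. Let $L_i\subset E_i$ be the hyperplane of vectors with coordinate sum zero, let $L=\bigoplus_iL_i$, and let
\[
G_0=\{(s_ix^a)_{i,a}: s\in(\kk^*)^r,\ x\in(\kk^*)^n\}\subset\mathbb{T}.
\]
Then $Z=\overline{G_0L}$. Thus $\fr$ is prime and is spanned by eigenvectors of $G_0$. These are homogeneous in the coefficients of each $F_i$.

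\begin{remark}
Let $X$ be a projective toric variety whose fan refines the normal fans of the Newton polytopes. Let $I$ be the ideal generated by the homogenized $F_i$ in the Cox ring $C$ of $X$ over $A$. Then $\fr=I^{\sat}\cap A$. Indeed, once a generator of the irrelevant ideal is inverted, each $F_i$ has an invertible monomial. Hence $C/I$ becomes a localized polynomial ring, and it embeds in its localization at all the Cox variables.
\end{remark}

\paragraph{Liftings.}
Given a lifting $\cB$, write $b(i,a)\in\cB_i$ for the point above $a\in\cA_i$. Let $Z_\cB\subset E$ be the closure of the set of $f$ for which the system $\sum_af_{i,a}y^{b(i,a)}=0$, $i\in J$, has a root in the torus. Its ideal is the resultant ideal of the lifting. A root of \eqref{eq:F} gives a root of the lifted system, so $Z\subset Z_\cB$. After translating each $\cB_i$ into $\Lambda_\cB$, we count roots in $T_\cB=\Hom(\Lambda_\cB,\kk^*)$.

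\begin{lemma}\label{lem:degree}
Assume that $c=c_\cB\geq1$. Then $\cB$ is admissible if and only if a general system in $Z_\cB$ has a finite number $e$ of roots in $T_\cB$. In that case $Z_\cB$ has codimension $c$ and $V_\cB=e\deg Z_\cB$.
\end{lemma}

\begin{proof}
The incidence variety $W\subset E\times T_\cB$ is irreducible of dimension $N-c$ and dominates $Z_\cB$. Pull it back along a general affine map $\kk^c\to E$. If $W\to Z_\cB$ is generically finite of degree $e$, we obtain $e\deg Z_\cB$ points, all lying in $(\kk^*)^c\times T_\cB$. Otherwise we obtain none. These points are the roots of $|J|=n_\cB+c$ general polynomials with supports $\Sigma\times\cB_i$, where $\Sigma$ is the vertex set of the standard $c$-simplex. By Bernstein's theorem \cite{Ber}, their number is the mixed volume of these supports. Expand it by multilinearity. The only nonzero terms use $\Sigma$ exactly $c$ times, and they add up to $V_\cB$.
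\end{proof}

Since each support has at least two points, $c_\cB\leq r-1$ and $N\geq2r$.

\paragraph{Hilbert functions.}
For an irreducible cone $Y\subset E$, set $h_Y(D)=\dim\kk[Y]_D/\dim A_D$. Part (ii) below is Chardin's bound \cite{Cha}, and (iii) is a simple case of a bound of Chardin and Philippon \cite{CP}.

\begin{lemma}\label{lem:hilbert}
Let $Y$ have degree $V$ and codimension $c$, with $1\leq c\leq N/2$.
\begin{itemize}
\item[(i)] The function $h_Y$ is non-increasing.
\item[(ii)] $h_Y(D)<V(1+D/N)^{-c}$ for all $D\geq1$.
\item[(iii)] Suppose that $Q_1,\dots,Q_c\in I(Y)$ have independent differentials at some point of $Y$, and let $m\geq\sum_j\deg Q_j$ be an integer. Then $h_Y(D)\geq\frac12V(4m+1)^{-c}$ for all $D\leq2Nm$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $H(D)$ be the number of standard monomials of degree $D$ for some term order. Count the pairs formed by a standard monomial of degree $D+1$ and a variable, weighted by the exponent of that variable. Divisors of standard monomials are standard, so $(D+1)H(D+1)\leq(D+N)H(D)$. For $A$ itself this is an equality, and (i) follows.

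(ii) Put $q=N-c-1$. Chardin's theorem states that $H(D)\leq V\binom{D+q}{q}$. We conclude with the identity
\begin{equation}\label{eq:ratio}
\binom{D+q}{q}\Big/\binom{D+N-1}{N-1}=\prod_{j=1}^c\frac{N-j}{D+N-j}.
\end{equation}

(iii) Let $\pi:E\to\kk^{q+1}$ be a general linear map. A general fiber of $\pi$ is an affine space, with coordinates $z_1,\dots,z_c$, which meets $Y$ in $V$ points. The Jacobian of the $Q_j$ with respect to $z$ is nonzero at these points. For each such point $p$, write $Q_j=\sum_k(z_k-p_k)Q_{jk}$ on the fiber. The Sylvester form $\det(Q_{jk})$ has degree at most $m$, is nonzero at $p$, and vanishes at the other $V-1$ points. Extend it to a form $g_p$ of degree $m$ on $E$.

The $g_p$ are linearly independent on this fiber of $\pi|_Y$, hence on all fibers over a dense open set. So they are linearly independent in $\kk[Y]$ over the coordinate ring of $\kk^{q+1}$. For $D'=2Nm$ this gives
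\[
H(D')\geq V\binom{D'-m+q}{q}\geq V\Big(1-\frac{qm}{D'}\Big)\binom{D'+q}{q}\geq\frac V2\binom{D'+q}{q}.
\]
At $D'$, each factor in \eqref{eq:ratio} is at least $1/(4m+1)$, because $N-j\geq N/2$. Now apply (i).
\end{proof}

\section{A lifting theorem}\label{sec:lifting}

Fix $D\geq\alpha$ and let $U=\fr_{\leq D}$ be the space of elements of $\fr$ of degree at most $D$. In this section we show that $U$ comes from one lifting. We write $\nabla_iP=(\partial P/\partial f_{i,a})_{a\in\cA_i}$. Let $J$ be the set of indices $i$ such that $\nabla_iP$ is not identically zero on $Z$ for some $P\in U$. Let $A_J\subset A$ be the subring generated by the $f_{i,a}$ with $i\in J$.

\begin{lemma}\label{lem:active}
Every $P\in U$ is a combination, with coefficients in $A$, of elements of $U\cap A_J$. In particular, $J\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $z$ denote the variables outside $A_J$ and write $P=\sum_\beta P_\beta z^\beta$ with $P_\beta\in A_J$. By the definition of $J$, the space $U$ is stable under all derivatives in $z$. By Taylor's formula,
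\[
\beta!\,P_\beta=\sum_\gamma\frac{(-z)^\gamma}{\gamma!}\,\partial_z^{\beta+\gamma}P\in\fr.
\]
Since $\deg P_\beta\leq D$, we get $P_\beta\in U$. Finally, $U$ is nonzero and contains no nonzero constant.
\end{proof}

The ideal $\fr\cap A_J$ is the resultant ideal of the subsystem $(F_i)_{i\in J}$, because a root of the subsystem is a root of the whole system when the other polynomials are zero. By Lemma \ref{lem:active}, this subsystem gives rise to the same set $J$, and a lifting which accounts for $U\cap A_J$ also accounts for $U$. Hence, in proving Theorems \ref{thm:lifting} and \ref{thm:equations}, \emph{we may and do assume that $J=\{1,\dots,r\}$}.

For each $i$, choose an eigenvector $P_i\in U$ of $G_0$ such that $u_i:=\nabla_iP_i$ is not identically zero on $Z$. Since $Z=\overline{G_0L}$, the vector $u_i$ is not identically zero on $L$.

For $t\in\mathbb{T}$, put $(t^*P)(f)=P(tf)$. For $\xi\in\kk^N=\Lie\mathbb{T}$, put $\partial_\xi=\sum\xi_{i,a}f_{i,a}\,\partial/\partial f_{i,a}$. Let $G$ be the identity component of the group $\{t\in\mathbb{T}:t^*U=U\}$. It is a torus containing $G_0$.

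\begin{lemma}\label{lem:lie}
A vector $\xi$ lies in $\Lie G$ if and only if $\partial_\xi P$ vanishes on $L$ for all $P\in U$.
\end{lemma}

\begin{proof}
In characteristic zero, $\Lie G=\{\xi:\partial_\xi U\subset U\}$. This gives one implication. Conversely, suppose that $\partial_\xi U$ vanishes on $L$. For $P\in U$, $g\in G_0$ and $\ell\in L$, we have $g^*P\in U$, and so
\[
(\partial_\xi P)(g\ell)=(\partial_\xi\, g^*P)(\ell)=0.
\]
Thus $\partial_\xi P\in\fr$. Its degree is at most $D$, so $\partial_\xi P\in U$.
\end{proof}

Let $b(i,a)$ be the restriction to $G$ of the coordinate character $t_{i,a}$. The homomorphism $(\kk^*)^n\to G$, $x\mapsto(x^a)_{i,a}$, induces a linear map from the character lattice of $G$ to $\ZZ^n$, which sends $b(i,a)$ to $a$. The sets $\cB_i=\{b(i,a):a\in\cA_i\}$ therefore form a lifting $\cB=\cB(D)$. We have
\[
Y:=Z_\cB=\overline{GL},\qquad T_\cB=G/(\kk^*)^r,\qquad n_\cB=\dim G-r,
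\]
where $(\kk^*)^r$ acts by scaling each block $E_i$.

\begin{theorem}\label{thm:lifting}
The lifting $\cB=\cB(D)$ is admissible and $I(Z_\cB)_{\leq D}=\fr_{\leq D}$. The variety $Z_\cB$ has codimension $c_\cB$ and degree $V_\cB$.
\end{theorem}

\begin{proof}
The space $U$ vanishes on $L$ and is stable under $G$. Hence $U\subset I(Y)\subset\fr$, which gives the equality in degrees at most $D$.

Let $y\in G$ be a root of the lifted system with coefficients $f$, so that $f\in y^{-1}L$. Since $P_i$ vanishes on the linear space $y^{-1}L$, the vector $u_i(f)$ annihilates the hyperplane $y_i^{-1}L_i$. That is,
\begin{equation}\label{eq:gradient}
u_i(f)\in\kk\cdot(y_{i,a})_{a\in\cA_i}.
\end{equation}
At a general point of $Y$ all the $u_i$ are nonzero, so $y$ is unique modulo $(\kk^*)^r$. The incidence variety is then birational to $Y$, and $Y$ has codimension $c_\cB$. This codimension is positive because $U\neq0$. We conclude by Lemma \ref{lem:degree}, with $e=1$.
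\end{proof}

\section{The degrees of the resultant ideal}\label{sec:degree}

We keep the notation of Section \ref{sec:lifting} and set $c=c_\cB$. We would like to bound $\deg Y$ by B\'ezout's inequality. The difficulty is that we do not know whether $Y$ is a component of the zero set of $U$. We therefore derive further equations from $U$.

For $P\in U$ and $\ell\in L$, the vector $\nabla_iP(\ell)$ annihilates $L_i$. Thus
\[
\nabla_iP(\ell)=\lambda_i^P(\ell)\,(1,\dots,1)
\]
for a polynomial function $\lambda_i^P$ on $L$. The function $\mu_i:=\lambda_i^{P_i}$ is nonzero. Fix a vector $e_i\in E_i$ with coordinate sum $1$.

\begin{definition}
For $w\in L_i$, consider the polynomial map $\theta_w:E\to E_i$ given by
\[
\theta_w(f)=\langle u_i(f),e_i\rangle\,w-\langle u_i(f),w\rangle\,e_i.
\]
A \emph{derived equation of order $k\geq0$} is a polynomial of the form
\[
Q(f)=d^kP_f\big(\theta_{w_1}(f),\dots,\theta_{w_k}(f)\big),\qquad P\in U,\quad w_s\in L_{i_s},
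\]
where $d^kP_f$ is the $k$-th differential of $P$ at $f$.
\end{definition}

\begin{lemma}\label{lem:derived}
A derived equation of order $k$ has degree at most $(k+1)D$ and vanishes on $Y$.
\end{lemma}

\begin{proof}
The degree bound is clear. Let $f\in y^{-1}L$ with $y\in G$, and let $w\in L_i$. If $u_i(f)=0$, then $\theta_w(f)=0$. Otherwise, $\langle u_i(f),\theta_w(f)\rangle=0$ and \eqref{eq:gradient} show that $\theta_w(f)\in y^{-1}L$. As $P$ vanishes on this linear space, $Q(f)=0$.
\end{proof}

To study the differentials of the derived equations, let $\cS$ be the vector space of tuples $\varphi=(\varphi_1,\dots,\varphi_r)$, where $\varphi_i$ is an affine function on $L_i$. We view each $\varphi_i$ as a function on $L$, and we put
\[
\Phi^P(\varphi)=\sum_{i=1}^r\lambda_i^P\varphi_i\in\kk[L].
\]
For $\ell\in L$, let $\cS_k(\ell)$ be the space of $\varphi\in\cS$ such that, for all $P\in U$, the derivatives of $\Phi^P(\varphi)$ of orders $0,\dots,k$ vanish at $\ell$. For $v\in E$, let $\delta_i(v)$ be the coordinate sum of its $i$-th block. The map $\delta:E\to\kk^r$ is surjective.

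\begin{lemma}\label{lem:differential}
Let $\ell\in L$ satisfy $\mu_i(\ell)\neq0$ for all $i$. Suppose that $dQ_\ell(v)=0$ for all derived equations $Q$ of order at most $k$. Then $\delta(v)=\varphi(\ell)$ for some $\varphi\in\cS_k(\ell)$.
\end{lemma}

\begin{proof}
We have $\langle u_i(\ell),e_i\rangle=\mu_i(\ell)\neq0$ and $Q(\ell)=0$. So, near $\ell$, we may replace $u_i$ by $\hat u_i=u_i/\langle u_i,e_i\rangle$. This only multiplies $dQ_\ell$ by a nonzero constant. Then $\theta_w=w-\langle\hat u_i,w\rangle e_i$ for $w\in L_i$, and $\hat u_i(\ell)=(1,\dots,1)$. With $\zeta_i=(d\hat u_i)_\ell(v)$, we get
\[
\theta_w(\ell)=w,\qquad (d\theta_w)_\ell(v)=-\langle\zeta_i,w\rangle e_i.
\]
For a derived equation of order $j\leq k$, it follows that
\begin{equation}\label{eq:dQ}
dQ_\ell(v)=d^{j+1}P_\ell(v,w_1,\dots,w_j)-\sum_{s=1}^j\langle\zeta_{i_s},w_s\rangle\,d^jP_\ell(e_{i_s},w_1,\dots,\widehat{w_s},\dots,w_j).
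\end{equation}
Define $\varphi_i(\ell')=\delta_i(v)-\langle\zeta_i,\ell'_i-\ell_i\rangle$ for $\ell'\in L$. On $L$ we have $dP(v)=\sum_i\delta_i(v)\lambda_i^P$ and $dP(e_i)=\lambda_i^P$. By the Leibniz rule, the right-hand side of \eqref{eq:dQ} is the derivative of $\Phi^P(\varphi)$ at $\ell$ in the directions $w_1,\dots,w_j$. The spaces $L_i$ span $L$, so $\varphi\in\cS_k(\ell)$.
\end{proof}

\begin{lemma}\label{lem:wronskian}
For general $\ell\in L$ and $1\leq k\leq c$, we have $\dim\cS_k(\ell)\leq r-k$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\dim\cS_1(\ell)\leq r-1$.} Let $\varphi\in\cS_1(\ell)$ satisfy $\varphi(\ell)=0$. The derivative of $\Phi^{P_i}(\varphi)$ at $\ell$ along $w\in L_i$ is $\mu_i(\ell)\,d\varphi_i(w)$. Hence $d\varphi_i=0$ for all $i$, and $\varphi=0$. So evaluation at $\ell$ embeds $\cS_1(\ell)$ in $\kk^r$. The image lies in the hyperplane $\sum_i\lambda_i^{P_1}(\ell)z_i=0$.

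\emph{Step 2: the space $\cS_\infty=\{\varphi:\Phi^P(\varphi)=0\text{ for all }P\in U\}$ has dimension $r-c$.} Write $\varphi_i=\kappa_i+\langle\xi_i,\cdot\rangle$ with $\kappa_i\in\kk$ and $\xi_i\in\kk^{\cA_i}$. Then
\[
\Phi^P(\varphi)=\sum_i\kappa_i\lambda_i^P+(\partial_\xi P)|_L.
\]
If $P$ is homogeneous in each block, these $r+1$ summands have different multidegrees. So for $\varphi\in\cS_\infty$ they vanish separately, and taking $P=P_i$ gives $\kappa_i=0$. By Lemma \ref{lem:lie}, $\varphi$ lies in $\cS_\infty$ if and only if $\kappa=0$ and $\xi\in\Lie G$. The $\xi$ which give $\varphi=0$ are those that are constant on each block. Hence $\dim\cS_\infty=\dim G-r=r-c$.

\emph{Step 3: the dimensions decrease strictly until they reach $r-c$.} Let $K=\kk(L)$ and let $(\varphi^{(j)})$ be a basis of $\cS$. The dimension of $\cS_k(\ell)$ for general $\ell$ is the dimension over $K$ of the space $\cS_k$ of solutions $(z_j)$ of
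\[
\sum_jz_j\,\partial^\beta\Phi^P(\varphi^{(j)})=0,\qquad P\in U,\quad|\beta|\leq k,
\]
where $\partial^\beta$ denotes a partial derivative in linear coordinates on $L$. Suppose that $\cS_k=\cS_{k+1}$. Differentiating these equations shows that $\cS_k$ is stable under the partial derivatives, applied to the entries $z_j$. Take the reduced echelon basis of $\cS_k$. A derivative of a basis vector lies in $\cS_k$ and is zero in all pivot positions, so it is zero. The basis vectors thus have entries in $\kk$. By the equations with $\beta=0$, they belong to $\cS_\infty$. Hence $\dim\cS_k=r-c$.

The three steps give $\dim\cS_k\leq\max(r-k,r-c)$ for all $k\geq 1$.
\end{proof}

\begin{theorem}\label{thm:equations}
Let $\cB=\cB(D)$ and $c=c_\cB$. There are $Q_1,\dots,Q_c\in I(Z_\cB)$ with independent differentials at a point of $Z_\cB$, such that $\deg Q_1\leq D$ and $\deg Q_k\leq(k+1)D$ for $k\geq2$. Consequently,
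\[
V_\cB\leq\frac{(c+1)!}{2}\,D^c\leq(cD)^c.
\]
\end{theorem}

\begin{proof}
Take a general $\ell\in L$ and let $1\leq k\leq c$. By Lemmas \ref{lem:differential} and \ref{lem:wronskian}, the common kernel of the differentials at $\ell$ of the derived equations of order at most $k$ has codimension at least $k$ in $E$. Start with $Q_1=P_1$, whose differential at $\ell$ is nonzero. We can then choose successively derived equations $Q_k$ of order at most $k$ such that $dQ_1,\dots,dQ_c$ are independent at $\ell$. Lemma \ref{lem:derived} bounds their degrees and shows that they vanish on $Y$.

The zero set of the $Q_k$ is smooth of codimension $c$ at $\ell$, so $Y$ is one of its irreducible components. B\'ezout's inequality gives $\deg Y\leq\prod_k\deg Q_k$, and $\deg Y=V_\cB$ by Theorem \ref{thm:lifting}. Finally, $(c+1)!/2\leq c^c$ by induction on $c$.
\end{proof}

We now return to an arbitrary system \eqref{eq:F}.

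\begin{theorem}\label{thm:main}
We have $\rho/r\leq\alpha\leq N\rho$, and $\eta(8r^2D)\leq h(D)\leq\eta(D/N)$ for all $D\geq1$.
\end{theorem}

\begin{proof}
Let $\cB$ be any admissible lifting. Since $Z\subset Z_\cB$, Lemmas \ref{lem:degree} and \ref{lem:hilbert}(ii) give
\[
h(D)<V_\cB(1+D/N)^{-c_\cB}.
\]
This proves $h(D)\leq\eta(D/N)$. Choosing $\cB$ which attains $\rho$, and $D=\lfloor N\rho\rfloor$, we get $h(D)<1$. Hence $\alpha\leq N\rho$.

Let $D\geq\alpha$, $\cB=\cB(D)$ and $c=c_\cB\leq r-1$. Theorem \ref{thm:equations} gives $\rho\leq cD$, and for $D=\alpha$ we obtain $\rho\leq r\alpha$. By Theorem \ref{thm:lifting}, $h(D)=h_{Z_\cB}(D)$. Lemma \ref{lem:hilbert}(iii) applies with $m=c(c+1)D$, and $4m+1\leq4r^2D$. Therefore
\[
h(D)\geq\tfrac12V_\cB(4r^2D)^{-c}\geq\eta(8r^2D).
\]
For $D<\alpha$ the same bound holds because $h(D)=1$.
\end{proof}

\begin{remark}
If $Z$ is a hypersurface, then every admissible lifting has $Z_\cB=Z$ and $c_\cB=1$. Lemma \ref{lem:degree} and Theorem \ref{thm:lifting} then give $\alpha=\rho$, in agreement with the formula for the total degree of the sparse resultant \cite{PS}.

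In general, the factor $N$ cannot be replaced by $N^{1-\varepsilon}$. Take $r=\lceil\log d\rceil$ univariate polynomials of large degree $d$, so that $N=r(d+1)$. Then $\rho\leq(rd)^{1/(r-1)}$ is bounded, whereas $\alpha\geq d+1$ by \cite{CMSS}.
\end{remark}

\section{Application to elimination matrices}\label{sec:matrices}

We first make the least degree explicit for dense systems. Here a direct argument replaces the minimization over liftings.

\begin{theorem}\label{thm:dense}
For $r=n+c$ generic polynomials of degree $d$ in $n$ variables, with $c\geq1$,
\[
d^{\lfloor n/c\rfloor}\leq\alpha\leq N\binom rc^{1/c}d^{n/c}\leq rNd^{n/c}.
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:main} applied to the trivial lifting, for which $V_\cB=\binom rcd^n$.

For the lower bound we may assume that $q=\lfloor n/c\rfloor\geq1$. Write a system as $(f,g)$, where $f$ consists of the first $n$ polynomials and $g=(g_1,\dots,g_c)$. Let $P\in\fr$ be nonzero of degree $\alpha$. Let $f^0=(x_1^d-1,\dots,x_n^d-1)$ and let $\Gamma$ be its set of roots. Choose $f^1$ such that $P(f^0+tf^1,g)$ is a nonzero polynomial in $t$ and $g$. Write it as $t^e\widetilde P(t,g)$, with $P_0(g):=\widetilde P(0,g)\neq0$.

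Each $\gamma\in\Gamma$ is a simple root, so it extends to a root $\gamma(t)$ of $f^0+tf^1$ over $\kk[[t]]$. Hence $\widetilde P\big(t,g-g(\gamma(t))\big)=0$ for every $g$. Setting $t=0$, we get
\begin{equation}\label{eq:P0}
P_0(g-g(\gamma))=0\qquad\text{for all $g$ and all }\gamma\in\Gamma.
\end{equation}

Choose $c$ disjoint groups of $q$ variables, and let $g_j$ be a general linear form in the $j$-th group. Then $g(\Gamma)\subset\kk^c$ is a product of $c$ sets of size $d^q$. No nonzero polynomial of degree less than $d^q$ vanishes on it. This last property is a rank condition which is open in $g$, so it holds for some $g$ with $P_0(g)\neq0$. For such a $g$, the polynomial $s\mapsto P_0(g-s)$ on $\kk^c$ is nonzero and has degree at most $\alpha$. It vanishes on $g(\Gamma)$ by \eqref{eq:P0}. Hence $\alpha\geq d^q$.
\end{proof}

Let $X$ be a toric variety as in Section \ref{sec:prelim}. Following \cite{BC}, an \emph{elimination matrix} has entries in $A$, and at each system with finitely many solutions in $X$ the dimension of its cokernel is the number of solutions, counted with multiplicity. Macaulay matrices in suitable degrees and the hybrid matrices of \cite{BC} are examples. By its maximal minors we mean those whose size is the number of rows.

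\begin{proposition}\label{prop:minors}
Let $r>n$, and let $\kappa$ be the largest mixed volume of $n$ of the supports. Every nonzero element of the ideal generated by the maximal minors of all elimination matrices has degree at least $\kappa$. In particular, this ideal is not $\fr$ if $N\rho<\kappa$.
\end{proposition}

\begin{proof}
Choose general polynomials for $n$ supports of mixed volume $\kappa$, and set the others to zero. This system has $\kappa$ solutions in $X$. At this point of $E$, every maximal square submatrix has corank at least $\kappa$, so its determinant vanishes to order at least $\kappa$. The same holds for all elements of the ideal. The last claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{example}
For $2n$ quadrics in $n$ variables, $N=n(n+1)(n+2)$ and $\rho\leq8$. Thus $\alpha\leq8n(n+1)(n+2)$, whereas $\kappa=2^n$. The minors fail to generate $\fr$ for all $n\geq15$.
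\end{example}

\section{Rational formulas for the common root}\label{sec:root}

Consider again $r=n+c$ polynomials of degree $d$, with $c\geq1$. A general solvable system has a unique root. A \emph{formula} for it consists of $p_0,\dots,p_n\in A$, with $p_0\notin\fr$, such that this root is $(p_1/p_0,\dots,p_n/p_0)$. Equivalently, the polynomials $p_0x_j-p_j$ are inertia forms. Let $\beta$ be the least possible value of $\max_j\deg p_j$.

\begin{theorem}\label{thm:root}
We have $(\alpha-1)/d\leq\beta\leq\alpha-1$. Hence
\[
(d^{\lfloor n/c\rfloor}-1)/d\leq\beta\leq rNd^{n/c}.
\]
\end{theorem}

\begin{proof}
Let $P\in\fr$ be nonzero of degree $\alpha$. It has a nonzero partial derivative, which does not lie in $\fr$ for degree reasons. So some $\nabla_iP$ is not identically zero on $Z$. As in \eqref{eq:gradient}, $\nabla_iP(f)$ is proportional to $(x^a)_a$ whenever $x$ is a root of $f$. The derivatives of $P$ with respect to the coefficients of $1,x_1,\dots,x_n$ in $F_i$ therefore give a formula of degree $\alpha-1$.

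Conversely, given a formula of degree $\beta$, the polynomials
\begin{equation}\label{eq:test}
p_0^d\,F_i(p_1/p_0,\dots,p_n/p_0),\qquad i=1,\dots,r,
\end{equation}
belong to $\fr$ and have degree at most $d\beta+1$. They are not all zero, since a general system of $r>n$ equations has no solution. Thus $\alpha\leq d\beta+1$. We conclude by Theorem \ref{thm:dense}.
\end{proof}

\begin{remark}
Fix $d$ and $\varepsilon>0$, and let $r\geq(1+\varepsilon)n$. Then the root is a rational function of the coefficients whose degree is polynomial in $r$. Moreover, outside the hypersurface $p_0=0$, solvability is decided by the equations \eqref{eq:test}, which also have polynomial degree. An exceptional locus is unavoidable. Indeed, any family of equations which defines $Z$ everywhere has a member of degree at least $(n+1)d^n$, as one sees by setting all but $n+1$ of the polynomials to zero.
\end{remark}

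\section{Polynomials with few terms}\label{sec:few}

Suppose that all the supports equal an $n$-dimensional set $\cA$ with $s$ points, and that $r>n$. Let
\[
R=\Big\{u\in\ZZ^{\cA}:\sum_au_a=0,\ \sum_au_aa=0\Big\}
\]
be the lattice of affine relations of $\cA$. Let $\sigma_1\leq\dots\leq\sigma_{s-n-1}$ be its successive minima for the Euclidean norm.

\begin{theorem}\label{thm:few}
Up to positive factors depending only on $s$ and $r$,
\[
\alpha\asymp\min_{\max(0,s-r)\leq j\leq s-n-1}(\sigma_1\cdots\sigma_j)^{1/(r-s+1+j)}.
\]
\end{theorem}

\begin{proof}
We first show that $\cB(\alpha)$ is unmixed. The space $U$ is stable under the group $\mathrm{GL}_r$, which acts by linear combinations of the equations. Hence $J=\{1,\dots,r\}$, and for $i\neq k$ the polynomial $\sum_af_{k,a}\,\partial P_i/\partial f_{i,a}$ lies in $U$. So it vanishes on $y^{-1}L$ for all $y\in G$. For general $y$, \eqref{eq:gradient} then shows that $y_i$ annihilates $y_k^{-1}L_k$, so $y_i$ and $y_k$ are proportional. This holds on all of $G$ by density. The sets $\cB_i$ are therefore translates of each other, and the proof of Theorem \ref{thm:main} shows that the bounds on $\alpha$ remain valid if $\rho$ is computed over unmixed liftings only.

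An unmixed lifting is described by its lattice of affine relations $R'$, which is a saturated sublattice of $R$. Every saturated sublattice occurs: take the images of the basis vectors in $\ZZ^\cA/R'$. If $R'$ has rank $j$, then
\[
n_\cB=s-1-j,\qquad c_\cB=r-s+1+j,\qquad V_\cB=\binom r{n_\cB}\Vol(\cB_1),
\]
where $\Vol$ is the normalized volume. By Gale duality, the volumes of the simplices with vertices in $\cB_1$ are the absolute values of the maximal minors of a basis of $R'$. The volume of $\cB_1$ lies between the largest of these numbers and their sum. The Cauchy--Binet formula gives
\[
2^{-s/2}\det R'\leq\Vol(\cB_1)\leq2^{s/2}\det R'.
\]
Finally, by Minkowski's second theorem, the least determinant of a sublattice of rank $j$ is $\sigma_1\cdots\sigma_j$, up to a factor depending only on $j$.
\end{proof}

\begin{example}
For three univariate polynomials with the same four exponents, Theorem \ref{thm:few} gives $\alpha\asymp\sigma_1$. If $\cA=\{0,1,q,q^2\}$, then $\sigma_1\asymp q$, and so $\alpha\asymp q$. If $\cA=\{0,1,2,q^2\}$, the lifting $\{(0,0),(1,0),(2,0),(0,1)\}$ has $c_\cB=1$ and $V_\cB=6$, and so $\alpha\leq6$. In both cases the maximal minors of elimination matrices have degree at least $q^2$. The two supports have the same convex hull and generate the same lattice. Unlike the degree of the sparse resultant, the least degree of an overdetermined resultant ideal is thus not determined by these data.
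\end{example}

\end{document}
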